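# A short proof that blockwise powers do not preserve positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillot, Khare and Rajaratnam determined which power functions preserve positive semidefiniteness when applied, by functional calculus, to every block of a partitioned matrix. We prove their theorem using one Schur complement and one 2×2 minor. The proof also corrects one case of the statement: the map $z\mapsto\bar z$ is not a preserver. The same lemma shows, with no regularity assumption, that the only blockwise preservers are $a+cz$ with $a,c\ge0$. An independent appendix simplifies and sharpens their theorem on entrywise complex powers.

## 1. The theorem and previous work

Fix $m,n\ge2$, and let $S$ be one of $(0,\infty)$, $[0,\infty)$, $\mathbb R$, $\mathbb C$. Let $\mathcal P_{m,n}(S)$ be the set of positive semidefinite block matrices $H=(H_{jk})_{j,k=1}^n$ whose blocks are diagonalizable complex $m\times m$ matrices with spectrum in $S$.

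For $f:S\to\mathbb C$ put $f[H]=(f(H_{jk}))$, where
$$f\big(P\operatorname{diag}(\lambda_i)P^{-1}\big)=P\operatorname{diag}(f(\lambda_i))P^{-1}.$$
Call $f$ a *preserver on $S$* if $f[H]\ge0$ for every $H\in\mathcal P_{m,n}(S)$.

For $\alpha\in\mathbb R$ and $\beta\in\mathbb Z$, define
$$\Psi_{\alpha,\beta}(re^{i\theta})=r^\alpha e^{i\beta\theta}\quad(r>0),\qquad \Psi_{\alpha,\beta}(0)=0.$$
On $\mathbb R$ this is $\phi_\alpha(x)=|x|^\alpha$ for even $\beta$, and $\psi_\alpha(x)=\operatorname{sgn}(x)|x|^\alpha$ for odd $\beta$. These are the definitions of [GKR].

**Theorem 1.** *The function $\Psi_{\alpha,\beta}$ is a preserver on $S$ if and only if it is the identity on $S$, or $\alpha=0$ and $S=(0,\infty)$. Explicitly:*

1. *$x^\alpha$ is a preserver on $[0,\infty)$ exactly when $\alpha=1$, and on $(0,\infty)$ exactly when $\alpha\in\{0,1\}$.*
2. *$\phi_\alpha$ is never a preserver on $\mathbb R$.*
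3. *$\psi_\alpha$ is a preserver on $\mathbb R$ exactly when $\alpha=1$.*
4. *$\Psi_{\alpha,\beta}$ is a preserver on $\mathbb C$ exactly when $\alpha=\beta=1$.*

This is the first main theorem of Guillot, Khare and Rajaratnam [GKR, §3.2], with one necessary correction. Their part (4) also lists $\Psi_{1,-1}(z)=\bar z$ as a preserver. Section 3 gives an explicit counterexample.

**The known proof.** The only earlier proof I know is the original one [GKR, §4]. It has three parts.

- For $\alpha<0$ and $\alpha>1$, it reduces to matrix monotonicity and applies the characterization of matrix monotone functions by Loewner matrices.
- For $0<\alpha<1$, it diagonalizes the blocks of a specially chosen 4×4 matrix and differentiates the determinant of the image twice at $\alpha=0$. It then iterates the power map to reach small exponents.
- Three further examples treat $\alpha=0$, the function $|x|$, and $\Psi_{1,\beta}$ for $\beta\ge2$.

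Monotonicity can be obtained more quickly, as it is for general nonlinear 2-positive maps in [DM, §2]. But monotonicity cannot exclude $0<\alpha<1$, because those powers are operator monotone.

**What is new.** Section 2 is a complete proof of Theorem 1. A single test handles every $\alpha\ne0$, every $\beta$ and all four domains. It uses no Loewner theory, differentiation, iteration or numerical verification. Nothing after Section 2 is needed for this proof.

Section 4 classifies all preservers, whether or not they are powers. The appendix covers the other two main theorems of [GKR].

## 2. Proof of Theorem 1

The idea is to give each diagonal block one very large eigenvalue. Positivity of the whole matrix then depends on a single matrix element of the off-diagonal block. This is the familiar penalty device behind the Finsler–Debreu lemma [De], and we prove what we need directly.

**Lemma 2.** *Let $f$ be a preserver on $S$. Let $B$ be a diagonalizable 2×2 matrix with spectrum in $S$, and let $u,v\in\mathbb C^2$ be unit vectors. Then*
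$$|u^*Bv|<t\quad\Longrightarrow\quad |u^*f(B)v|\le f(t).$$

*Proof.* Choose unitary matrices $U,V$ with first columns $u,v$. Write $U^*BV=(b_{jk})$, so that $b_{11}=u^*Bv$. For $D=\operatorname{diag}(t,L)$, the matrix
$$H=\begin{pmatrix}UDU^*&B\\ B^*&VDV^*\end{pmatrix}
\quad\text{is unitarily equivalent to}\quad
\begin{pmatrix}t&0&b_{11}&b_{12}\\ 0&L&b_{21}&b_{22}\\ \bar b_{11}&\bar b_{21}&t&0\\ \bar b_{12}&\bar b_{22}&0&L\end{pmatrix}.$$
On the right, the principal submatrix in rows 1 and 3 is positive definite, since $|b_{11}|<t$. Its Schur complement is $LI_2$ plus a matrix independent of $L$. Hence $H\in\mathcal P_{2,2}(S)$ for large $L$.

It follows that $f[H]\ge0$. For $m=n=2$ this is the hypothesis. In general, repeat the last block row and column of $H$ until there are $n$ of each, and replace every block $X$ by $X\oplus I_{m-2}$. The result lies in $\mathcal P_{m,n}(S)$, and its image contains $f[H]$ as a principal submatrix.

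The vectors $u$ and $v$ are eigenvectors of the respective diagonal blocks of $H$, with eigenvalue $t$. Compressing $f[H]$ to the vectors $(u,0)$ and $(0,v)$ therefore gives
$$\begin{pmatrix}f(t)&u^*f(B)v\\ v^*f(B^*)u&f(t)\end{pmatrix}\ge0,$$
which implies the claim. ∎

*Proof of Theorem 1.* The identity is a preserver. So is the constant $1$, since a block matrix with every block equal to $I_m$ is positive semidefinite. Conversely, suppose that $f=\Psi_{\alpha,\beta}$ is a preserver on $S$.

*Suppose $\alpha\ne0$.* For $z\in S$ take
$$B=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad u^*=\frac{(z,\,-1)}{\sqrt{1+|z|^2}},\qquad v=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.$$
Then $u^*Bv=0$, so Lemma 2 gives
$$\frac{|z-f(z)|}{\sqrt{2+2|z|^2}}\le t^\alpha\qquad\text{for every }t>0.$$
Since $\inf_{t>0}t^\alpha=0$, we get $f(z)=z$.

*Suppose $\alpha=0$ and $0\in S$.* As in [GKR], use a non-orthogonal projection. The matrix $B=\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ has eigenvalues $0$ and $1$, so $f(B)=B$. With $u^*=(1,0)$, the same $v$, and $t=2$, Lemma 2 gives $\sqrt2\le1$, a contradiction. ∎

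**Remark.** For $\alpha\notin\{0,1\}$, take $z=2$ and choose $U,V$ real. The resulting counterexample has real symmetric positive definite blocks, for all $m,n\ge2$. So these powers fail even on that smaller class.

## 3. Conjugation is not a preserver

Here is a direct check of the correction. Let
$$B=\begin{pmatrix}1&0\\0&i\end{pmatrix},\qquad C=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad A=BC^{-1}B^*=\begin{pmatrix}1&i\\-i&2\end{pmatrix}.$$
Then $H=\left(\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right)\ge0$, and all its blocks are normal. For $f(z)=\bar z$ we have $f[H]=\left(\begin{smallmatrix}A&B^*\\B&C\end{smallmatrix}\right)$. The Schur complement of $C$ in this matrix is
$$A-B^*C^{-1}B=\begin{pmatrix}0&2i\\-2i&0\end{pmatrix},$$
which is indefinite.

The argument in [GKR] passes from $\beta$ to $-\beta$ by conjugating all entries of a matrix. That operation conjugates the eigenvectors of the blocks as well as their eigenvalues, so it differs from the functional calculus of $\bar z$.

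## 4. All preservers

**Theorem 3.** *An arbitrary function $f:S\to\mathbb C$ is a preserver on $S$ if and only if $f(z)=a+cz$ for some $a,c\ge0$.*

*Proof.* Such a function is a nonnegative combination of the preservers $1$ and $z$.

Conversely, let $f$ be a preserver. Lemma 2 with $B=I$ and $u\perp v$ shows that $f\ge0$ on $(0,\infty)$. Put
$$a=\inf_{t>0}f(t),\qquad c=\limsup_{y\to\infty}f(y)/y.$$

*Lower bound on $(0,\infty)$.* Let $0<s<x<y$. Take $B=\operatorname{diag}(x-s,y)$ and $u=v=(\sqrt{1-s/y},\sqrt{s/y})^T$. Then $0<u^*Bv<x$, so
$$(1-s/y)\,a+s\,f(y)/y\le f(x).$$
Let $y\to\infty$ and then $s\to x$. This shows that $c$ is finite and that $a+cx\le f(x)$.

*Upper bound on $(0,\infty)$.* Take $B=\operatorname{diag}(x,y)$, and let $u,v$ be the two vectors $(\sqrt y,\pm\sqrt x)^T/\sqrt{x+y}$. Then $u^*Bv=0$, so
$$yf(x)-xf(y)\le a(x+y).$$
Dividing by $y$ and letting $y\to\infty$ gives $f(x)\le a+cx$. Thus $f(x)=a+cx$ for $x>0$.

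*Other points.* Let $z\in S\setminus\{1\}$, and choose $p,q\in\mathbb C$ with $p+q=f(1)$ and $p+qz=f(z)$. For $r>0$, the matrix $B=\left(\begin{smallmatrix}1&r\\0&z\end{smallmatrix}\right)$ is diagonalizable and $f(B)=pI+qB$. Take $u=(1,0)^T$. The choices $v=(r,-1)^T/\sqrt{1+r^2}$ and $v=(0,1)^T$ give, respectively,
$$\frac{|p|\,r}{\sqrt{1+r^2}}\le a,\qquad |q|\,r\le a+cr.$$
Letting $r\to\infty$ yields $|p|\le a$ and $|q|\le c$. Since $p+q=a+c$, we must have $p=a$ and $q=c$. ∎

## Appendix. The other two main theorems of [GKR]

### Commuting blocks

Improving a result of Choudhury [Ch], the second main theorem of [GKR] treats commuting positive semidefinite blocks. A power $\alpha>0$ preserves positivity for these exactly when $\alpha\in\mathbb N\cup[n-2,\infty)$, and negative powers fail.

Their proof is already short, and I claim no simplification. Simultaneous diagonalization splits $H$ into $m$ positive semidefinite $n\times n$ matrices with nonnegative entries, on which the power acts entrywise. Every such matrix $(a_{jk})$ arises, from $H=(a_{jk}I_m)$. So for $\alpha>0$ the statement is equivalent to its case $m=1$, which is the FitzGerald–Horn theorem [FH, Theorem 2.2]. For $\alpha<0$, take $a_{jk}=1+\delta_{jk}$.

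### Entrywise complex powers

Here $m=1$. Write $\mathcal P_n$ for the complex positive semidefinite $n\times n$ matrices, and $\circ$ for the entrywise product.

**Theorem 4.** *Let $n\ge3$, $\alpha\in\mathbb R$ and $\beta\in\mathbb Z$.*

1. *$\Psi_{\alpha,\beta}$ preserves $\mathcal P_n$ if $0<\alpha\in|\beta|+2\mathbb Z_{\ge0}$, or if $\alpha\ge\max(n-2,\ |\beta|+2n-6)$.*
2. *It fails to preserve $\mathcal P_n$ if $\alpha<1$, or if $\alpha\notin|\beta|+2\mathbb Z_{\ge0}$ and*
$$\alpha<\max\big(n-2,\ |\beta|+2\lfloor (n-3)/2\rfloor\big).$$

*For $\beta\in\mathbb R\setminus\mathbb Z$, with $\theta\in(-\pi,\pi]$ in the definition, it always fails.*

The third main theorem of [GKR] is this statement with $\lfloor(\sqrt{8n+1}-5)/2\rfloor$ in place of $\lfloor(n-3)/2\rfloor$. Theorem 4 implies it, since $8n+1\le(n+2)^2$ for $n\ge3$, and improves that term from order $\sqrt n$ to order $n$.

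For (1) we use the induction of FitzGerald and Horn [FH], whose inductive step [GKR] carries out only for $\beta=0$. Running it for all $\beta$ removes their separate treatment of $n=3$ by Descartes' rule of signs. For (2), a circulant matrix replaces their argument by linear independence of characters. It is a complex relative of the cosine matrices of Bhatia and Elsner [BE].

*Proof of (1).* For real $a,b$ with $a-b\in\mathbb Z$, put $F_{a,b}=\Psi_{a+b,a-b}$. Away from $0$ this is locally $z^a\bar z^b$. If $a,b$ are nonnegative integers, not both zero, the Schur product theorem applies. This is the first assertion.

The second assertion says that $F_{a,b}$ preserves $\mathcal P_n$ when $a+b\ge n-2$ and $a,b\ge n-3$. By continuity in $\alpha$, it suffices to treat $a+b>n-2$. We induct on $n$. To start, every $F_{a,b}$ with $a+b>0$ preserves $\mathcal P_2$, as the determinant shows.

Let $n\ge3$ and $A\in\mathcal P_n$. Taking a Schur complement, write $A=ww^*+E$, where $E\ge0$ has zero last row and column. (Take $w=0$ if $A_{nn}=0$.) Put $A_\tau=ww^*+\tau E$ for $0\le\tau\le1$. Since $a+b>1$, the function $F_{a,b}$ is $C^1$ on $\mathbb C$, and
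$$\frac{d}{d\tau}F_{a,b}[A_\tau]=a\,F_{a-1,b}[A_\tau]\circ E+b\,F_{a,b-1}[A_\tau]\circ\bar E.$$
Only the leading $(n-1)\times(n-1)$ submatrices contribute. Since $a,b\ge0$, induction and the Schur product theorem show that the derivative is positive semidefinite. By multiplicativity, $F_{a,b}[A_0]=F_{a,b}[w]\,F_{a,b}[w]^*\ge0$. Hence $F_{a,b}[A]\ge0$. ∎

*Proof of the negative assertions.* Two 3×3 examples from [GKR], padded with zeros, settle the easy cases.

- For $\beta\notin\mathbb Z$, the image of the rank-one matrix $(e^{2\pi i(s-t)/3})_{s,t}$ has determinant $2\cos(2\pi\beta)-2<0$.
- For $\alpha<1$, take the positive semidefinite tridiagonal matrix with diagonal entries $1$ and adjacent entries $2^{-1/2}$. Its image has determinant $1-2^{1-\alpha}<0$.

Now let $\alpha\ge1$ satisfy the remaining hypotheses of (2). Since $m=1$, conjugation lets us assume $\beta\ge0$. Put
$$a=\frac{\alpha+\beta}2,\qquad b=\frac{\alpha-\beta}2,\qquad N=\Big\lfloor\frac{n-3}2\Big\rfloor,\qquad k=\max(1,\lceil b\rceil+1).$$
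As $b\notin\mathbb Z_{\ge0}$, we have $\binom bk<0$.

Let $\omega=e^{2\pi i/n}$ and $A=(1+\varepsilon\omega^{s-t})_{s,t=0}^{n-1}\in\mathcal P_n$, with $\varepsilon>0$ small. Expand $\Psi_{\alpha,\beta}(1+z)=(1+z)^a(1+\bar z)^b$ by the binomial series. This shows that $(\omega^{-kt})_t$ is an eigenvector of $\Psi_{\alpha,\beta}[A]$, with eigenvalue
$$\lambda=n\sum_{\substack{j,l\ge0\\ l-j\equiv k\ (\mathrm{mod}\ n)}}\binom aj\binom bl\varepsilon^{j+l}.$$

*Case 1: $b<N$.* Then $2k<n$, so $\lambda=n\binom bk\varepsilon^k+O(\varepsilon^{k+1})<0$.

In the other cases $b>N$, and the hypothesis gives $\alpha<n-2$.

*Case 2: $b>N$ and $\alpha\in\mathbb Z$.* Then $2b$ is an integer and $n-4\le2N<2b\le\alpha\le n-3$. Thus $\beta=0$, $a=b=(n-3)/2$ and $k=n/2$. The lowest terms are $(j,l)=(0,k)$ and $(k,0)$, so $\lambda=2n\binom bk\varepsilon^k+O(\varepsilon^{k+1})<0$.

*Case 3: $b>N$ and $\alpha\notin\mathbb Z$.* Use instead the FitzGerald–Horn matrix $A=(1+\varepsilon st)_{s,t=0}^{n-1}$. Put $d=\lceil\alpha\rceil+1\le n-1$ and $x_s=(-1)^s\binom ds$. The sum $\sum_sx_ss^j$ vanishes for $0\le j<d$ and equals $(-1)^dd!$ for $j=d$. Hence
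$$x^T\Psi_{\alpha,\beta}[A]\,x=\binom\alpha d(d!)^2\varepsilon^d+O(\varepsilon^{d+1})<0.\qquad∎$$
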